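# Uniform Deviation Bounds for Perturbed Dirichlet Processes and Optimal Posterior Sampling with Unknown Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a deviation bound for a collection of Dirichlet process posteriors in which the test functions may depend on the draws. This dependence is paid for once for the whole collection, through the total $\ell^1$ norm of the functions. Combining the bound with a unit mass perturbation of the posterior, we obtain a posterior sampling algorithm for average-reward Markov decision processes with $S$ states and $A$ actions. It uses logarithmically many draws at a time per state–action pair, and knows neither the diameter $D$ nor the bias span $H$. Its regret is $\tilde O(\sqrt{HSAT}+DSA)$, and is therefore at most the minimax rate $\tilde O(\sqrt{DSAT})$ at every horizon $T$. This answers two questions of Agrawal and Jia in their original setting. A second tuning, also free of prior knowledge, gives $\tilde O(\sqrt{HSAT}+H^2SA)$ in all weakly communicating problems. This closes the factor $S^2$ between the known upper and lower bounds on the cost of not knowing the span.

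**Keywords:** Dirichlet process; deviation bounds; posterior sampling; average-reward reinforcement learning; adaptivity.

## 1 Introduction

The Dirichlet process (DP) [6] is the standard prior for an unknown probability distribution. A posterior draw $X$ is a random probability measure, and one usually needs to control a mean $Xf=\int f\,dX$. For a fixed function $f$, the tails of $Xf$ are described by the Kullback–Leibler (KL) divergence [3, 17, 18]. Perrault [14] showed that the KL upper bound remains valid when a unit mass is added to the parameter of the DP. A main use of such bounds is the analysis of posterior sampling in reinforcement learning. There, however, $f$ is a value function computed from the draws themselves, and a bound for fixed $f$ does not apply.

The difficulty is acute in the average-reward problem of Jaksch, Ortner and Auer [12]. A learner acts for $T$ rounds, without resets, in a Markov decision process (MDP) with $S$ states, $A$ actions and unknown diameter $D$. The worst-case regret is at least of order $\sqrt{DSAT}$ once $T\ge DSA$. For posterior sampling, Agrawal and Jia [1] obtained $\tilde O(DS\sqrt{AT})$ with $\tilde O(S)$ draws per state–action pair. Their first version announced a bound smaller by $\sqrt S$, which was later corrected; see [16, 18]. They asked whether logarithmically many draws suffice, and whether the regret can be made near-optimal. Both questions were answered for *episodic* problems in [18]. For the average-reward problem, Table 1 lists the main guarantees that require no prior knowledge. Over MDPs of diameter $D$, the best earlier one reaches the minimax rate only when $T\gtrsim D^2S^3A$.

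| Regret, up to logarithms | Method | Reference |
|---|---|---|
| $DS\sqrt{AT}$ | confidence sets | [12] |
| $DS\sqrt{AT}$ (leading term) | posterior sampling, $\tilde O(S)$ draws | [1] |
| $\sqrt{HSAT}+HS^{5/2}A^{3/2}T^{9/20}$ | confidence sets | [4] |
| $\sqrt{HSAT}+H^2S^3A$ | bonuses | [19] |
| $\sqrt{HSAT}+DSA$, and $\sqrt{DSAT}$ for all $T$ | posterior sampling, $\tilde O(1)$ draws | Corollary 3.5(i) |
| $\sqrt{HSAT}+H^2SA$ | posterior sampling, $\tilde O(1)$ draws | Corollary 3.5(ii) |

*Table 1: Algorithms that know neither the diameter $D$ nor the bias span $H\le D$.*

Can DP deviation bounds be made uniform enough for posterior sampling to be optimal here? We show that they can. Theorem 2.6 is the uniform bound, and Theorem 3.4 is the resulting regret bound, whose leading term also adapts to the variance. Up to logarithms, not knowing the diameter costs nothing at any horizon, while not knowing the span costs exactly an additive $H^2SA$.

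### 1.1 Notation and preliminaries

We write $pf=\int f\,dp$ and $x^\pm=\max(\pm x,0)$. The letter $C$ denotes absolute constants, and $\tilde O$ hides powers of $\log(SAT/\delta)$, where $\delta\in(0,1)$ is a failure probability.

Let $\mathcal S$ and $\mathcal A$ be the state and action sets, let $\mathcal Z\triangleq\mathcal S\times\mathcal A$, and assume $S,A,T\ge2$. Each $z\in\mathcal Z$ has an unknown law $P_z$ on $[0,1]\times\mathcal S$, and $\mathrm{Var}_z$ is the variance under $P_z$. In round $t$ the learner is in state $s_t$ and chooses $a_t$. With $z_t\triangleq(s_t,a_t)$, it then observes a reward and a next state $(y_t,s_{t+1})\sim P_{z_t}$. The initial state is arbitrary.

We add an isolated point and work on $\Omega\triangleq([0,1]\times\mathcal S)\sqcup\{\star\}$. A function $w$ on $\mathcal S$ is extended to $\Omega$ by $w(y,x)=w(x)$ and $w(\star)=0$. For $V:\mathcal S\to(-\infty,0]$, define
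$$f_V(y,x)\triangleq y+V(x),\qquad f_V(\star)\triangleq1,\qquad \mathcal TV(s)\triangleq\max_aP_{s,a}f_V .$$
Thus $f_V$ is largest at $\star$, and $f_{V+w}=f_V+w$. We assume that the optimality equation
$$g+h=\mathcal Th,\qquad\max h=0,\tag{1}$$
has a solution with constant $g$, and we fix one. This holds in every weakly communicating MDP, and $g\in[0,1]$ is the optimal gain [15]. Set
$$H\triangleq\max(1,-\min h),\qquad \mathrm{Reg}_T\triangleq\sum_{t=1}^T(g-y_t),\qquad \mathbb V_T\triangleq\sum_{t=1}^T\mathrm{Var}_{z_t}(f_h).$$

Let $\tau_x(s)$ be the smallest expected time needed to reach $x$ from $s$. The diameter is $D\triangleq\max_{x,s}\tau_x(s)\in[1,\infty]$. If $D<\infty$, then $\tau_x(x)=0$ and $\tau_x(s)=1+\min_aP_{s,a}\tau_x$ for $s\ne x$. Equation (1) gives $h(s)\ge P_{s,a}h-1$ for all $a$, so $H\le D$ by optional stopping [2].

For a finite measure $\mu$, a draw from $\mathrm{DP}(\mu)$ is $X=G/G(\Omega)$, where $G$ is a Gamma process with shape $\mu$. For bounded $v$ with $\sup v<1$,
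$$\log\mathbb E\,e^{Gv}=-\int\log(1-v)\,d\mu.\tag{2}$$

**Definition 1.1 (Perturbed posterior draw).** Let $\kappa\ge1$, and let $\omega_1,\dots,\omega_n$ be i.i.d. with law $P$ on $\Omega\setminus\{\star\}$. Take independent weights $E\sim\mathrm{Exp}(1)$ and $\Gamma_m\sim\mathrm{Gamma}(1/\kappa,1)$, and put
$$G'\triangleq\sum_{m\le n}\Gamma_m\delta_{\omega_m},\qquad G\triangleq E\delta_\star+G',\qquad X\triangleq G/G(\Omega),\qquad\alpha\triangleq n/\kappa.$$
Given the observations, $X\sim\mathrm{DP}(\delta_\star+\kappa^{-1}\sum_m\delta_{\omega_m})$. Probabilities refer to both the observations and the weights.

### 1.2 Existing deviation and regret bounds

Let $f$ be continuous with maximum at $\star$, and let $u<f(\star)$. Define
$$\mathcal K(\mu,u,f)\triangleq\sup_{0\le\lambda<1/(f(\star)-u)}\int\log\big(1-\lambda(f-u)\big)\,d\mu .$$
By the variational formula of [11], this is $\mu(\Omega)$ times the minimal KL divergence $\mathcal K_{\inf}(\mu/\mu(\Omega),u,f)$. The unit mass bound of [14] gives
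$$\mathbb P_{X\sim\mathrm{DP}(\mu+\delta_\star)}(Xf\ge u)\le e^{-\mathcal K(\mu,u,f)}.\tag{3}$$
Gaussian lower bounds appear in [3, 18], for parameters with a large mass at the maximum of $f$. All these results concern one function.

The usual way to allow a data-dependent $f$ is to control all functions on $\mathcal S$, separately for each $z$. This produces a term of order $S^2A$ in the regret. For episodic problems with stage-dependent transitions, Zhang, Chen, Lee and Du [20] removed that term by treating all pairs $z$ jointly. We adopt this idea. Their proof also uses independence between stages, which has no counterpart here.

In the average-reward problem, the leading term $\sqrt{HSAT}$ was first reached with known span in [21], and then without it in [4]. Zamir, Zurek and Chen [19] reduced the additive term to $HS^2A$ with known span and $H^2S^3A$ without it. They also proved a lower bound of $H^2SA$ for the latter case. The minimax guarantee of [9] for unmodified posterior sampling concerns Bayesian regret in episodic problems.

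Our algorithm borrows tempering and the maximum over several draws from [1, 18]. The unit mass at the best outcome is the prior of [17], and the optional cap on the span follows [2, 8, 19]. We plan against a target reward level, as in satisficing [10] and in the lifting method for mean-payoff games [5]. The analysis can be read as a multiscale form of the reference–advantage decomposition of [22].

## 2 Deviation bounds for perturbed DPs through dyadic slicing

### 2.1 One test function

Inequality (3) says that a unit mass at $\star$ does no harm to the upper bound. We first check that this mass is enough for a lower bound. Some mass is needed, since $\mu$ could be a tiny atom at a point where $f<u$.

**Lemma 2.1.** *If $\mathcal K(\mu,u,f)\le1/10$, then $\mathbb P_{X\sim\mathrm{DP}(\mu+\delta_\star)}(Xf\ge u)\ge1/400$.*

*Proof.* Let $v=(f-u)/(f(\star)-u)\le1$ and $Z=Gv$, so that the event is $\{Z\ge0\}$. For $\lambda\in[0,1)$, equation (2) gives
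$$\psi(\lambda)\triangleq\log\mathbb Ee^{\lambda Z}\ge-\log(1-\lambda)-\tfrac1{10}.$$
In particular $\psi(1/4)>\log(6/5)$, so $\psi(\lambda)=\log(6/5)$ for some $\lambda\in(0,1/4)$. For every $x\le1/4$,
$$\frac{(1-x)^2}{1-2x}=1+\frac{x^2}{1-2x}\le1+6\,\frac{x^2/4}{1-x}\le\left(\frac{(1-x/2)^2}{1-x}\right)^6 .$$
Take logarithms at $x=\lambda v$ and integrate against $\mu+\delta_\star$. This yields
$$\psi(2\lambda)-2\psi(\lambda)\le6\big(\psi(\lambda)-2\psi(\lambda/2)\big),$$
and hence $e^{\psi(2\lambda)}\le(6/5)^8e^{6/5}<16$. By Cauchy–Schwarz, $6/5=\mathbb Ee^{\lambda Z}\le1+4\sqrt{\mathbb P(Z\ge0)}$. ∎

**Lemma 2.2 (Optimism).** *Let $X_1,\dots,X_J$ be perturbed posterior draws with the same $n$ observations and independent weights. If $f$ is continuous with maximum at $\star$, then*
$$\mathbb P\Big(\max_iX_if<Pf\Big)\le(n+1)e^{-\kappa/10}+e^{-J/400}.$$

*Proof.* Put $u=Pf$. The case $u=f(\star)$ is trivial. Otherwise the variables $Y_m=(f(\star)-f(\omega_m))/(f(\star)-u)$ are independent and nonnegative, with mean one. Let $A_k$ be the average of their products over all $k$-element subsets, so that $\mathbb EA_k=1$. For $\lambda\in[0,1]$,
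$$\prod_m(1-\lambda+\lambda Y_m)=\sum_{k=0}^n\binom nk\lambda^k(1-\lambda)^{n-k}A_k\le\sum_{k=0}^nA_k .$$
With $\mu=\kappa^{-1}\sum_m\delta_{\omega_m}$, we obtain $\mathbb Ee^{\kappa\mathcal K(\mu,u,f)}\le n+1$. (See [13] for a sharper tail bound.) Hence $\mathcal K(\mu,u,f)\le1/10$ except with probability $(n+1)e^{-\kappa/10}$. Apply Lemma 2.1 conditionally on the observations. ∎

The remaining bounds use two facts. First, suppose that $f$ takes values in an interval of length $M$ and that $|\lambda|\le1/(2M)$. Jensen's inequality and the bound $1/(1-x)\le1+x+2x^2$ for $x\le1/2$ give
$$\mathbb Ee^{\lambda G'(f-Pf)}=\Big(P\big[(1-\lambda(f-Pf))^{-1/\kappa}\big]\Big)^n\le e^{2\alpha\lambda^2\mathrm{Var}_P(f)}.\tag{4}$$
Second, $\mathbb P(G'(\Omega)<\alpha/2)\le e^{\alpha/2}2^{-\alpha}\le e^{-\alpha/6}$ and $\mathbb P(E>\Lambda)=e^{-\Lambda}$. So if $\alpha\ge6\Lambda$, then with probability at least $1-2e^{-\Lambda}$, for all such $f$ simultaneously,
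$$|Xf-Pf|\le\frac2\alpha\Big(|G'(f-Pf)|+M\Lambda\Big).\tag{5}$$

**Lemma 2.3.** *Let $n\ge1$, let $f:\Omega\to\mathbb R$ take values in an interval of length $M$, and let $\Lambda=\log(4/\delta)$. With probability at least $1-\delta$,*
$$|Xf-Pf|\le6\sqrt{\mathrm{Var}_P(f)\Lambda/\alpha}+6M\Lambda/\alpha .$$

*Proof.* The claim is trivial if $\alpha<6\Lambda$. Otherwise write $\sigma^2=\mathrm{Var}_P(f)$, and use (4) with both signs of $\lambda=\min\{1/(2M),\sqrt{\Lambda/(2\alpha\sigma^2)}\}$. Except with probability $2e^{-\Lambda}$, we get $|G'(f-Pf)|\le\sqrt{8\alpha\sigma^2\Lambda}+2M\Lambda$. Conclude with (5). ∎

### 2.2 Families of test functions

Fix an integer $K\ge1$ and reals $0<\varepsilon\le M$. Let $\mathcal W$ be the set of families $W=(W_1,\dots,W_K)$ of functions $\mathcal S\to\{0,\varepsilon,2\varepsilon,\dots\}\cap[0,M]$. Define
$$\|W\|_1\triangleq\sum_{k,x}W_k(x),\qquad\mathcal E_z(w)\triangleq\mathrm{Var}_z\big(\sqrt{\varepsilon+w}\,\big).$$
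We call $\mathcal E_z(w)$ the energy of $w$. Theorem 2.6 and Lemma 2.7 are homogeneous in $(W,M,\varepsilon)$. We therefore take $\varepsilon=1$ in their proofs and in the next two lemmas.

A family of small norm has few large entries, so its upper layers are cheap to describe. To use this, let $\rho$ range over the powers of two in $[1,M]$. For an integer $v\in[0,M]$, define the *slice*
$$v^{\rho}\triangleq\min\{(v+1-\rho)^+,\rho\},$$
which is the length of $[\rho,2\rho]\cap[1,v+1]$. Functions and families are sliced entrywise.

**Lemma 2.4.** *We have $\sum_\rho v^\rho=v$ and $\sum_\rho\rho\,\mathbb 1\{v^\rho\ne0\}\le2v$. Moreover, for every $W\in\mathcal W$, $k$ and $z$,*
$$\sum_\rho\frac{\mathrm{Var}_z(W_k^\rho)}{8\rho}\le\mathcal E_z(W_k).$$

*Proof.* The intervals $[\rho,2\rho]$ cover $[1,v+1]$, and $v^\rho\neq0$ exactly when $\rho\le v$. This proves the first two claims. For $v'\le v$,
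$$\sqrt{1+v}-\sqrt{1+v'}=\int_{1+v'}^{1+v}\frac{dx}{2\sqrt x}\ge\sum_\rho\frac{v^\rho-v'^\rho}{\sqrt{8\rho}} .$$
The summands are nonnegative, so the square of the left side is at least the sum of their squares. Apply this to the values of $W_k$ at two independent samples from $P_z$, and take expectations. ∎

**Lemma 2.5.** *For each $\rho$ and each $w\in\{0,\dots,\rho\}^{K\times\mathcal S}$, let $Y_\rho(w)$ be a random variable with $\mathbb Ee^{Y_\rho(w)}\le e^c$, where $c\ge0$. With probability at least $1-\delta$, for all $W\in\mathcal W$,*
$$\sum_\rho\rho\,Y_\rho(W^\rho)\le2M\big(c+\log(2M/\delta)\big)+2\|W\|_1\log(2KSM).$$

*Proof.* At most $(KSM)^q$ arrays $w$ have exactly $q$ nonzero entries. For each of them, Markov's inequality gives
$$\mathbb P\big(Y_\rho(w)>c+\log(2M/\delta)+q\log(2KSM)\big)\le\frac{\delta}{2M}(2KSM)^{-q}.$$
The sum of these probabilities over $w$, over $q\ge0$ and over the at most $M$ scales is at most $\delta$. On the complementary event, use $\sum_\rho\rho\le2M$ and the second claim of Lemma 2.4. ∎

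The DPs attached to different indices are independent, so their exponential moments multiply. One application of Lemma 2.5 can therefore serve all of them.

**Theorem 2.6 (Uniform deviation bound).** *Let $(X_z)_{z\in\mathcal Z}$ be $N$ independent perturbed posterior draws, where $X_z$ uses $n\ge1$ observations of $P_z$. Let $\theta\in(0,1]$ and $\Lambda=\log\big(6KSNM/(\varepsilon\delta)\big)$. With probability at least $1-\delta$, for all $W\in\mathcal W$ simultaneously,*
$$\sum_z\max_{k\le K}\Big(|X_zW_k-P_zW_k|-\theta\,\mathcal E_z(W_k)\Big)^+\le\frac{260\,\Lambda}{\theta\alpha}\big(MN+\|W\|_1\big).$$

*Proof.* The left side is at most $MN$, so we may assume $\alpha\ge6\Lambda$. Then (5) holds for every $z$ except with probability $\delta/3$. Put $\lambda_\rho=\theta/(32\rho)$. For a deterministic array $w$ with entries in $\{0,\dots,\rho\}$, let
$$Y_{\rho,z}(w)=\max_k\Big(\lambda_\rho|G'_z(w_k-P_zw_k)|-2\alpha\lambda_\rho^2\mathrm{Var}_z(w_k)\Big)^+ .$$
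By (4), $\mathbb Ee^{Y_{\rho,z}(w)}\le1+2K\le e^\Lambda$. By independence, Lemma 2.5 applies to $Y_\rho=\sum_zY_{\rho,z}$ with $c=N\Lambda$. Except with probability $\delta/3$, for all $W$,
$$\sum_z\sum_\rho\rho\,Y_{\rho,z}(W^\rho)\le4\Lambda\big(MN+\|W\|_1\big).\tag{6}$$
Summing over slices and using Lemma 2.4, we have for all $z$ and $k$
$$|G'_z(W_k-P_zW_k)|\le\sum_\rho\Big(2\alpha\lambda_\rho\mathrm{Var}_z(W_k^\rho)+\frac{Y_{\rho,z}(W^\rho)}{\lambda_\rho}\Big)\le\frac{\theta\alpha}2\mathcal E_z(W_k)+\frac{32}\theta\sum_\rho\rho\,Y_{\rho,z}(W^\rho).$$
Insert this in (5), sum over $z$, and apply (6). ∎

The increments of a monotone sequence of functions with values in $[0,M]$ have $\|W\|_1\le MS$, however long the sequence is. The cost in Theorem 2.6 is then $M(N+S)$, whereas treating each DP separately costs $MNS$.

We need a similar bound along the learner's trajectory, because our test functions will depend on the future.

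**Lemma 2.7.** *Fix disjoint intervals $\mathcal I_1,\dots,\mathcal I_K$ of rounds and a $1$-Lipschitz function $\phi$ on $[0,2M]$. Let $\theta$ and $\Lambda$ be as in Theorem 2.6. For any learner, with probability at least $1-\delta$, for all $W\in\mathcal W$,*
$$\Big|\sum_k\sum_{t\in\mathcal I_k}\big(P_{z_t}\phi(W_k)-\phi(W_k(s_t))\big)\Big|\le\theta\sum_k\sum_{t\in\mathcal I_k}\mathcal E_{z_t}(W_k)+\frac{17\Lambda}\theta\big(M+\|W\|_1\big).$$

*Proof.* By telescoping, replacing $s_t$ by $s_{t+1}$ inside $\phi$ changes the sum over $\mathcal I_k$ by at most $\max W_k$. The total change is at most $\|W\|_1$.

Next, $\phi(v)-\phi(0)=\sum_\rho\phi_\rho(v^\rho)$, where $\phi_\rho(x)=\phi(\rho-1+x)-\phi(\rho-1)$ is $1$-Lipschitz. Fix a deterministic array $w$ with entries in $\{0,\dots,\rho\}$. For $t\in\mathcal I_k$, put $\xi_t=P_{z_t}\phi_\rho(w_k)-\phi_\rho(w_k(s_{t+1}))$. These are martingale differences bounded by $\rho$, with conditional variances at most $\mathrm{Var}_{z_t}(w_k)$. With $\lambda_\rho=\theta/(8\rho)$, Proposition A.1 shows that
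$$Y_\rho(w)=\lambda_\rho\Big|\sum_t\xi_t\Big|-\lambda_\rho^2\sum_k\sum_{t\in\mathcal I_k}\mathrm{Var}_{z_t}(w_k)$$
satisfies $\mathbb Ee^{Y_\rho(w)}\le2$. By Lemma 2.4, the sum with $s_{t+1}$ is at most $\theta\sum_k\sum_{t\in\mathcal I_k}\mathcal E_{z_t}(W_k)+(8/\theta)\sum_\rho\rho Y_\rho(W^\rho)$ in absolute value. Lemma 2.5 bounds the last term by $16\Lambda(M+\|W\|_1)/\theta$. ∎

## 3 Posterior sampling without prior knowledge

### 3.1 The algorithm

The inputs are $T$, $\delta$ and a cap $B\in[1,T]$. The default choice $B=T$ carries no information about the MDP. Set
$$L\triangleq\log(8SAT/\delta),\qquad\kappa\triangleq30L,\qquad J\triangleq\lceil1200L\rceil,\qquad\varepsilon\triangleq1/T.$$

Let $\mathcal N$ consist of $0$ and the powers of two in $[1,T]$. When the number of visits to $z$ reaches $n\in\mathcal N$, the learner makes $J$ perturbed posterior draws $X_{z,n,1},\dots,X_{z,n,J}$ from these $n$ observations, with fresh weights. Let $n_t(z)$ be the largest element of $\mathcal N$ not exceeding the number of visits to $z$ before round $t$. Define
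$$I_{z,n}(V)\triangleq\max_{i\le J}X_{z,n,i}f_V,\qquad\mathcal T_tV(s)\triangleq\max_aI_{(s,a),n_t(s,a)}(V).$$
Both are nondecreasing in $V$.

The learner keeps a function $V\le0$ and a *level* $u$, the average reward it is trying to sustain. Epoch $e\ge0$ consists of the rounds $2^e\le t<2^{e+1}$. Round $t$ has three steps.

1. If $t=2^e$, let $c_e$ be the lowest level rejected so far, or $1$ if there is none. Set $k=0$ and reset $V=0$. Throughout the epoch, the level is $u=c_e-\varepsilon(3/2)^k$.
2. While some state $s$ satisfies
$$\mathcal T_tV(s)<u+V(s)-\varepsilon,\tag{7}$$
lower $V(s)$ by $\varepsilon$. If this makes $\max V<0$ or $\min V<-B$, *reject* $u$, increase $k$ by one, reset $V=0$, and continue with the new level.
3. Play an action $a_t$ that attains the maximum in $\mathcal T_tV(s_t)$.

Write $u_t$ and $V_t$ for the values in step 3. A *run* is a maximal interval of rounds with no reset between their actions. Within a run, $u_t$ is constant and $V_t$ is nonincreasing.

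A level $u\le0$ is never rejected, since (7) then fails at $V=0$. Hence $k\le\lceil\log_{3/2}T\rceil$, and there are at most $CL^2$ runs. Each level tried causes at most $S(BT+1)$ lowerings, so the algorithm takes polynomially many arithmetic operations and Gamma draws.

The level may fall below $g$. The next lemma shows that this loss is paid for by earlier epochs in which the level was too high.

**Lemma 3.1.** *If every rejected level exceeds $g$, then $\sum_{t\le T}\big[(g-u_t)+\tfrac12(g-u_t)^+\big]\le3$.*

*Proof.* Define $c_{e+1}$ after the last epoch by the rule of step 1, and put $b_e=c_e-g\in[0,1]$. If epoch $e$ ends with counter $k$, then either $k=0$ or $c_{e+1}=c_e-\varepsilon(3/2)^{k-1}$. So every round of the epoch satisfies $c_e-u_t\le\frac32(c_e-c_{e+1})+\varepsilon$. Equivalently,
$$g-u_t\le\tfrac12b_e-\tfrac32b_{e+1}+\varepsilon .$$
In particular $(g-u_t)^+\le\frac12b_e+\varepsilon$, so the summand is at most $\frac34(b_e-2b_{e+1})+\frac32\varepsilon$. Apart from the terms in $\varepsilon$, a complete epoch contributes at most $\frac34(2^eb_e-2^{e+1}b_{e+1})$, and the last epoch at most $\frac342^eb_e$. The total is at most $\frac34b_0+\frac32$. ∎

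In the rest of the analysis we assume $B\ge H$, and we set
$$R\triangleq\min(B,D),\quad\bar h\triangleq\varepsilon\Big\lfloor\frac{h-R}\varepsilon\Big\rfloor,\quad\theta\triangleq\frac1{180L^2},\quad\varphi(v)\triangleq(v+\varepsilon)\log\Big(1+\frac v\varepsilon\Big)-v .$$
Then $H\le R\le T$ and $-3R\le\bar h\le-R$. Also $0\le\varphi'\le\log(1+6T^2)\le2L$ on $[0,6R]$.

We generate an i.i.d. list of outcomes for each $z$ in advance, and let the $m$-th visit reveal its $m$-th entry. Then $X_{z,n,i}$ is defined whether or not it is used. For fixed $(n,i)$, these draws are independent over $z$. The *good event* is the intersection of the following events, where each result in (G2)–(G5) is applied with failure probability $e^{-5L}$.

- **(G1)** $I_{z,n}(V)\ge P_zf_V$ for all $z$ and $n\in\mathcal N$, for $V=h$ and, if $D<\infty$, for every $V=-\tau_x$.
- **(G2)** Lemma 2.3 holds for $f_{\bar h}$, with $M=4R$, for every $X_{z,n,i}$ with $n\ge1$.
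- **(G3)** Theorem 2.6 holds for $(X_{z,n,i})_z$, with $K=T$ and $M=3R$, for all $n\ge1$ and $i$.
- **(G4)** Lemma 2.7 holds with $M=3R$, for $\phi(v)=v$ and for $\phi=\varphi/(2L)$. We require this for every interval of rounds and every $0\le j\le\lceil\log_2T\rceil$, with the interval cut into blocks of length $2^j$, the last possibly shorter.
- **(G5)** The bound of Proposition A.1 holds for $\xi_t=P_{z_t}f_{\bar h}-f_{\bar h}(y_t,s_{t+1})$ with $M=4R$, and the bound of Proposition A.2 holds.

By Lemma 2.2, (G1) fails with probability at most $(S+1)SA(T+1)(T+2)e^{-3L}\le e^{-L}$. The other conditions involve at most $e^{4L}$ applications, each with $\Lambda\le CL$. So the good event has probability at least $1-2e^{-L}\ge1-\delta$.

The rejection rule keeps $V_t$ within the diameter, although the learner does not know $D$. The argument adapts the span bound of [12].

**Lemma 3.2.** *On the good event, every rejected level exceeds $g$, and $-R\le V_t\le0$ for all $t$.*

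*Proof.* By (7), when $V(s)$ is lowered in round $t$, its new value exceeds $\mathcal T_tV(s)-u$. Suppose that $u\le g$ and $V\ge h$. By (G1) and (1), the new value exceeds $\mathcal Th(s)-g=h(s)$. So $V\ge h$ persists from the reset onward. Since $\max h=0$ and $h\ge-B$, such a level is never rejected.

The bound $V_t\ge-B$ holds by construction. Suppose $D<\infty$, and choose $x$ with $V_t(x)=0$. Every lowering since the last reset took place at a state $s\ne x$. If $V\ge-\tau_x$ before such a lowering, then by (G1) and $u\le1$ the new value exceeds
$$\mathcal T(-\tau_x)(s)-1\ge-\min_aP_{s,a}\tau_x-1=-\tau_x(s).$$
By induction, $V_t\ge-\tau_x\ge-D$. ∎

### 3.2 One run

For a function $f$ on $\Omega$, define its error in round $t$ by
$$\Delta_t(f)\triangleq\max\big\{|X_{z_t,n,i}f-P_{z_t}f| : n\in\mathcal N,\ n\ge n_t(z_t),\ i\le J\big\}.$$
This is subadditive in $f$.

We will write $V_t$ as the fixed function $\bar h$ plus increments at dyadic time scales. Theorem 2.6 bounds the errors of the increments by their energy. The energy is bounded by Bellman residuals, and the residuals are bounded by the errors. The small coefficient $\theta$ lets us solve this system of inequalities.

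**Lemma 3.3.** *On the good event, every run, with level $u$ and length $m$, satisfies*
$$\sum_t\big(u+\bar h(s_t)-P_{z_t}f_{\bar h}\big)\le\frac32\sum_t\Delta_t(f_{\bar h})+\frac m2(g-u)^++CL^7RSA,$$
*where the sums are over the rounds of the run.*

*Proof.* Number the rounds of the run $1,\dots,m$. Put $F=m(g-u)^+$, $\bar\Delta=\sum_t\Delta_t(f_{\bar h})$ and $d=\lceil\log_2m\rceil$. Note that $d+1\le2L$.

*Step 1: decomposition.* For $0\le j\le d$, let $t_j=\min(m,2^j\lceil t/2^j\rceil)$, so that $t=t_0\le\dots\le t_d=m$. Define
$$U^j_t=V_{t_j},\qquad U_t^{d+1}=\bar h,\qquad W^j_t=U^j_t-U^{j+1}_t .$$
By monotonicity and Lemma 3.2, the values of $W^j_t$ are multiples of $\varepsilon$ in $[0,3R]$. For fixed $j$, the function $W^j_t$ depends only on the block index $k=\lceil t/2^j\rceil$. Let $W^j$ be the family with one function per block. For $j<d$, its $k$-th member is $V_{\min(m,k2^j)}-V_{\min(m,(k+1)2^j)}$ if $k$ is odd, and zero if $k$ is even. For $j=d$ there is a single block. In both cases
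$$\|W^j\|_1\le3RS.\tag{8}$$
Define the total energy and the total error by
$$\mathcal E=\sum_{j=0}^d\sum_t\mathcal E_{z_t}(W^j_t),\qquad\Delta=\bar\Delta+\sum_{j=0}^d\sum_t\Delta_t(W^j_t).$$
Subadditivity gives $\sum_t\Delta_t(f_{U^j_t})\le\Delta$ for every $j$.

*Step 2: errors in terms of energy.* Fix $j$, and apply (G3) to $W^j$, padded with zeros. Let $\zeta_{z,n,i}$ be the $z$-th summand on the left side of Theorem 2.6. By (8), $\sum_z\zeta_{z,n,i}\le CL^2RSA/(\theta n)$. If $n_t(z_t)\ge1$, then
$$\Delta_t(W^j_t)\le\theta\,\mathcal E_{z_t}(W^j_t)+\sum_{n\ge n_t(z_t)}\sum_{i\le J}\zeta_{z_t,n,i}.$$
A given $\zeta_{z,n,i}$ appears in at most $2n$ rounds, and there are at most $CL^2$ pairs $(n,i)$. At most $SA$ rounds have $n_t(z_t)=0$, and each contributes at most $3R$. Summing over $t$ and $j$, we obtain
$$\Delta+2\le\bar\Delta+\Theta,\qquad\text{where }\ \Theta\triangleq\theta\mathcal E+C_1\theta^{-1}L^5RSA,\tag{9}$$
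for a large enough absolute constant $C_1$. Enlarging $C_1$ if necessary, (G4) and (8) also give, for both choices of $\phi$,
$$\sum_{j=0}^d\Big|\sum_t\big(P_{z_t}\phi(W^j_t)-\phi(W^j_t(s_t))\big)\Big|\le\Theta.\tag{10}$$

*Step 3: residuals in terms of errors.* For $0\le j\le d+1$, define the residual
$$\beta^j_t=u+U^j_t(s_t)-P_{z_t}f_{U^j_t}.$$
Then $\beta^j_t-\beta^{j+1}_t=W^j_t(s_t)-P_{z_t}W^j_t$. By (10) with $\phi(v)=v$,
$$\Big|\sum_t\beta^j_t-\sum_t\beta^{j'}_t\Big|\le\Theta\qquad\text{for all }j,j'.\tag{11}$$
We claim that, for $j\le d$,
$$\beta^0_t\le\Delta_t(f_{V_t})+\varepsilon,\qquad\beta^{d+1}_t\ge u-g-\varepsilon,\qquad(\beta^j_t)^-\le(\beta^0_t)^-+\Delta_t(f_{U^j_t}).\tag{12}$$
The first inequality holds because (7) fails at $V_t$ and $a_t$ is greedy. The second follows from (1) and the definition of $\bar h$.

For the third, write $U=U^j_t\le V_t$. If $U(s_t)=V_t(s_t)$, then $\beta^j_t\ge\beta^0_t$. Otherwise, consider the last lowering of the state $s_t$ up to round $t_j$. It occurred in some round $t'\in(t,t_j]$, starting from a function $V'\ge U$. By (7),
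$$u+U(s_t)>\mathcal T_{t'}V'(s_t)\ge I_{z_t,n_{t'}(z_t)}(U)\ge P_{z_t}f_U-\Delta_t(f_U),$$
since $n_{t'}(z_t)\ge n_t(z_t)$. This proves (12).

The first two inequalities in (12) give $\sum_t(\beta^0_t)^+\le\Delta+1$ and $\sum_t(\beta^{d+1}_t)^-\le F+1$. By (11), $\sum_t\beta^0_t\ge-F-1-\Theta$. With (9), it follows that $\sum_t(\beta^0_t)^-\le\bar\Delta+F+2\Theta$. Using (11) and (12) again, we get for all $0\le j\le d+1$
$$\sum_t\beta^j_t\le\bar\Delta+2\Theta,\qquad\sum_t(\beta^j_t)^-\le2\bar\Delta+F+3\Theta,\qquad\sum_t(\beta^j_t)^+\le3\bar\Delta+F+5\Theta.\tag{13}$$

*Step 4: energy in terms of residuals.* For $v,v'\ge0$, put $p=v+\varepsilon$ and $q=v'+\varepsilon$. Since $\log\sqrt{q/p}\le\sqrt{q/p}-1$,
$$\varphi(v)-\varphi(v')-\varphi'(v')(v-v')=p\log\frac pq-p+q\ge(\sqrt p-\sqrt q)^2 .$$
Take $v=W^j_t(x)$ and $v'=W^j_t(s_t)$, and integrate against $P_{z_t}$. A variance is at most the mean squared distance to any constant, and $0\le\varphi'\le2L$. Therefore
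$$\mathcal E_{z_t}(W^j_t)\le P_{z_t}\varphi(W^j_t)-\varphi(W^j_t(s_t))+2L\big((\beta^j_t)^++(\beta^{j+1}_t)^-\big).$$
Sum over $t$ and $j$, and use (10) and (13):
$$\mathcal E\le2L\Theta+4L^2(5\bar\Delta+2F+8\Theta)\le36L^2(\bar\Delta+F+\Theta).$$

*Step 5: conclusion.* The choice of $\theta$ gives $\theta\mathcal E\le(\bar\Delta+F+\Theta)/5$. By the definition of $\Theta$, it follows that $\Theta\le(\bar\Delta+F)/4+CL^7RSA$. The first inequality in (13), with $j=d+1$, now proves the lemma. ∎

### 3.3 Regret

**Theorem 3.4 (Regret of perturbed posterior sampling).** *Consider any MDP satisfying (1), and any cap with $H\le B\le T$. With probability at least $1-\delta$, both of the following hold:*
$$\mathrm{Reg}_T\le C\Big(L\sqrt{SA\,\mathbb V_T}+L^9\min(B,D)\,SA\Big),$$
$$\mathrm{Reg}_T\le C\Big(L\sqrt{HSAT}+L^9\min(B,D)\,SA\Big).$$

*Proof.* We work on the good event. Sum Lemma 3.3 over the at most $CL^2$ runs, and add Lemma 3.1, which applies by Lemma 3.2. This gives
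$$\sum_{t\le T}\big(g+\bar h(s_t)-P_{z_t}f_{\bar h}\big)\le\frac32\sum_{t\le T}\Delta_t(f_{\bar h})+CL^9RSA.\tag{14}$$
Let $\sigma_z^2=\mathrm{Var}_z(f_{\bar h})$, and let $T_z$ be the total number of visits to $z$. The rounding error in $\bar h$ lies in an interval of length $1/T$, so $\sum_zT_z\sigma_z^2\le2\mathbb V_T+1$.

At the first visit to $z$, we have $\Delta_t(f_{\bar h})\le4R$. At visit $k+1\ge2$, we have $n_t(z)>k/2$, so (G2) gives $\Delta_t(f_{\bar h})\le C(L\sigma_z/\sqrt k+L^2R/k)$. Summing and applying Cauchy–Schwarz,
$$\sum_t\Delta_t(f_{\bar h})\le C\Big(L\sum_z\sigma_z\sqrt{T_z}+L^3RSA\Big)\le C\big(L\sqrt{SA\,\mathbb V_T}+L^3RSA\big).$$
Finally, $\mathrm{Reg}_T$ equals the left side of (14) plus
$$\sum_t\big(P_{z_t}f_{\bar h}-f_{\bar h}(y_t,s_{t+1})\big)+\bar h(s_{T+1})-\bar h(s_1).$$
By (G5), this expression is at most $C(\sqrt{L\mathbb V_T}+RL)$. This proves the first bound. The second follows from $\mathbb V_T\le C(HT+H^2L)$ and $H\le R$. ∎

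**Corollary 3.5.** *For every $T\ge2$, each of the following holds with probability at least $1-\delta$.*

*(i) With $B=T$, in every MDP of finite diameter,*
$$\mathrm{Reg}_T\le C\big(L\sqrt{HSAT}+L^9DSA\big)\qquad\text{and}\qquad\mathrm{Reg}_T\le CL^{9/2}\sqrt{DSAT}.$$

*(ii) With $B=\max\{1,\sqrt{T/(SA)}\}$, in every weakly communicating MDP,*
$$\mathrm{Reg}_T=\tilde O\big(\sqrt{HSAT}+H^2SA\big).$$

*(iii) If $H$ is known, the choice $B=\min(H,T)$ gives $\mathrm{Reg}_T=\tilde O(\sqrt{SA\,\mathbb V_T}+HSA)$.*

*Proof.* We always have $\mathrm{Reg}_T\le T$. This settles (i) and (iii) when $H>T$. Otherwise Theorem 3.4 applies, and the second bound in (i) uses $\min(T,x)\le\sqrt{Tx}$. For (ii), if $H>B$ then $T<H^2SA$. If $H\le B$, apply Theorem 3.4 and $BSA\le SA+\sqrt{SAT}$. ∎

Restarting on doubling horizons removes the input $T$, at the cost of logarithmic factors. Part (i) matches the lower bound $0.015\sqrt{DSAT}$ of [12], valid for $S,A\ge10$, $D\ge20\log_AS$ and $T\ge DSA$.

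The additive terms are also necessary. The next statement is a version of the obstruction found in [19], with a short proof for completeness.

**Proposition 3.6.** *Let $S,A\ge3$ and $D\ge2\log_2S+2$. For every algorithm and every $T$, at least one of the following holds.*

*(a) The expected regret exceeds $DSA/300$ in some MDP of diameter at most $D$ with $h=0$ and $\mathbb V_T=0$.*

*(b) The expected regret is at least $T/4$ in some MDP of diameter at most $D$.*

*Proof.* The states are the residues modulo $S-1$ and one extra state $\circ$. From a residue $s$, two actions lead to $2s$ and $2s+1$, with reward $1/2$. The other $Z=(S-1)(A-2)\ge2SA/9$ pairs at residues are *probes*. A probe gives reward $0$ and leaves the state unchanged, except that one probe $z$ leads to $\circ$ with probability $2/D$. At $\circ$, one action stays there with reward $r\in\{1/2,1\}$, and the others lead to residue $0$ with reward $0$. Call this MDP $\mathcal M_{z,r}$. Its diameter is at most $\lceil\log_2S\rceil+D/2\le D$.

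In $\mathcal M_{z,1/2}$ we have $g=1/2$, $h=0$ and $\mathbb V_T=0$, and the regret is at least half the number of probes played. Suppose that (a) fails, and let $m=\lfloor ZD/8\rfloor$. Since $DSA/300\le ZD/64$, Markov's inequality shows that, for each $z$, more than $m$ probes are played with probability at most $1/4$.

The probability that the $j$-th probe is the first to reach $\circ$ is at most $2/D$ times the probability that the $j$-th probe is $z$ in the model where all probes fail. On average over $z$, one of the first $m$ probes therefore succeeds with probability at most $2m/(DZ)\le1/4$. So for some $z$, the state $\circ$ is never reached with probability at least $1/2$. The same is true in $\mathcal M_{z,1}$, because the two models agree until $\circ$ is reached. There $g=1$, so the regret is nonnegative and is at least $T/2$ on this event. ∎

Thus an algorithm that learns all MDPs of diameter $D$ must pay order $DSA$ even on a problem with no variance. Conversely, an algorithm that pays only $\tilde O(\sqrt{SAT})$ when $H=1$ suffers linear regret on some MDP with $H=\tilde O(\sqrt{T/(SA)})$. This forces the term $H^2SA$ in (ii), and shows that no single algorithm can achieve both (i) and (ii).

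## 4 Conclusion

A unit mass perturbation makes a logarithmic number of tempered DP draws optimistic. A joint bound over all state–action pairs then controls the value functions computed from those draws. Together they give minimax regret at every horizon when the diameter is unknown, and the optimal additive term when the span is unknown. Two questions remain open here.

- The algorithm tempers the posterior, takes the best of $J$ draws, and keeps its value function monotone within a run. We do not know whether the same guarantees hold when the sampled model is simply solved afresh at each update.
- We have not optimized the constants or the factor $L^9$. The sharp logarithmic dependence in Theorems 2.6 and 3.4 remains to be determined.

## Appendix A Miscellaneous

Both results below are standard; see [7] and [19], respectively. The filtration records the learner's observations and the draws it has made so far.

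**Proposition A.1.** *Let $\xi_1,\dots,\xi_T$ be martingale differences with $|\xi_t|\le M$, and let $v$ be the sum of their conditional variances. For $|\lambda|\le1/M$,*
$$\mathbb E\exp\Big(\lambda\sum_t\xi_t-\lambda^2v\Big)\le1.$$
*Moreover, with $\Lambda=1+\log(T/\delta)$, we have $\sum_t\xi_t\le2\sqrt{v\Lambda}+M\Lambda$ with probability at least $1-\delta$.*

*Proof.* The first claim follows by successive conditioning, since $e^x\le1+x+x^2$ for $|x|\le1$. Use it with $\lambda=1/(Mk)$ for $k=1,\dots,T$. With probability at least $1-\delta$, we have $\sum_t\xi_t\le v/(Mk)+Mk\Lambda$ for all these $k$. Take $k=\max\{1,\lceil\sqrt{v/\Lambda}/M\rceil\}$, which is at most $T$ because $v\le M^2T$. ∎

**Proposition A.2.** *For any learner, $\mathbb V_T\le C\big(HT+H^2\log(2/\delta)\big)$ with probability at least $1-\delta$.*

*Proof.* Let $w=-h\in[0,H]$ and $Q=\sum_t\mathrm{Var}_{z_t}(w)$. By (1), $w(s_t)\le P_{z_t}w+1$, so $w(s_t)^2-(P_{z_t}w)^2\le2H$. Hence
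$$Q\le2HT+H^2+\sum_t\big(P_{z_t}w^2-w(s_{t+1})^2\big).$$
The last sum is a martingale with increments bounded by $H^2$. Its conditional variances add up to at most $4H^2Q$, because squaring is $2H$-Lipschitz on $[0,H]$. By the first part of Proposition A.1 with $\lambda=1/(8H^2)$, this sum is at most $Q/2+8H^2\log(1/\delta)$ with probability at least $1-\delta$. Rearrange, and use $\mathbb V_T\le2Q+T/2$. ∎
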